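\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{com}{Comment}

\newcommand{\Y}{\mathcal Y}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\Rm}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Derivatives of multipliers of quadratic polynomials and Sturmian orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $c$ outside the Mandelbrot set, the logarithmic derivatives in $c$ of the
multipliers of the cycles of $z^2+c$, divided by the periods, are dense in a
compact convex set. Firsova and Gorbovickis asked for which $c$ this set is a
polygon. We answer the question for all sufficiently large $|c|$: this happens
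only when $c$ is real and negative. For every other large $c$, the extreme
points form an infinite set with exactly one accumulation point. They all come
from Sturmian orbits, and are selected by a Diophantine inequality on the
rotation number.
\end{abstract}

\section{Introduction}\label{s1}

A theorem of Firsova and Gorbovickis \cite[Theorem B]{FG2} attaches a convex set
to every parameter $c$ outside the Mandelbrot set. Let $\rho_P(c)$ be the
multiplier of a periodic orbit $P$ of $f_c(z)=z^2+c$, let $|P|$ be its period,
and put
$$\nu_P(c)=\frac{\rho_P'(c)}{|P|\,\rho_P(c)},\qquad
\Y_c=\overline{\{\nu_P(c): P \text{ is repelling}\}}.$$
The theorem says that $\Y_c$ is compact and convex, and that $0\in\Y_c$ if and
only if $c$ is a limit of critical points of multipliers of growing periods.
These critical points are of interest because they obstruct the analytic
continuation of the Riemann maps of hyperbolic components, see \cite{BG},
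\cite{FG1}.

The third open question of \cite{FG2} asks for which $c$ the set $\Y_c$ is a
polygon, that is, the convex hull of finitely many points. We settle this in a
full neighborhood of infinity.

\begin{theo}\label{poly}
There is $R>0$ with the following property. For $|c|>R$, the set $\Y_c$ is a
polygon if and only if $c$ is real and negative, and in that case it is a
segment.
\end{theo}

This comes from a description of the extreme points of $\Y_c$, which we now
explain. Since $\Y_{\bar c}$ is the mirror image of $\Y_c$, we may assume that
$0\le\arg c<\pi$. Choose $\sqrt{-c}$ with argument in $[-\pi/2,0)$. For large
$|c|$ the Julia set consists of two parts, one near $\sqrt{-c}$ and one near
$-\sqrt{-c}$. We label them $0$ and $1$, and code points by their itineraries.
The \emph{Sturmian sequences} of rotation number $\alpha\in[0,1]$ are
\begin{equation}\label{sturm}
x_k=\lfloor \xi+(k+1)\alpha\rfloor-\lfloor \xi+k\alpha\rfloor,
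\qquad 0\le\xi<1 .
\end{equation}
For an irreducible fraction $\alpha=p/q$ they code a single cycle of period $q$.
We write $\rho_{p/q}$ and $\nu_{p/q}$ for $\rho_P$ and $\nu_P$ of this cycle.
The map $p/q\mapsto\nu_{p/q}(c)$ extends to a continuous injective map
$\alpha\mapsto\nu_\alpha(c)$ of $[0,1]$, see Lemma~\ref{exp}.

\begin{theo}\label{ext}
There are $R,C>0$ as follows. Let $|c|>R$ and $0\le\arg c<\pi$. Then there is a
number $\omega=\omega(c)\in(0,1/2]$,
$$\omega=\frac{\pi-\arg c}{2\pi}\,\bigl(1+O(|c|^{-1/2})\bigr),$$
such that, with $\eta=C\omega|c|^{-1/2}$, we have:

(a) every extreme point of $\Y_c$ is either $\nu_\omega(c)$ or a point
$\nu_{p/q}(c)$ with
\begin{equation}\label{nec}
-\eta\le p-(q-1)\omega\le 1+\eta;
\end{equation}

(b) the points $\nu_0(c)$, $\nu_1(c)$, $\nu_\omega(c)$ are extreme, and so is
every point $\nu_{p/q}(c)$ with
\begin{equation}\label{suf}
0\le p-(q-1)\omega\le 1-\eta;
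\end{equation}

(c) the set of extreme points is infinite, and $\nu_\omega(c)$ is its only
accumulation point.
\end{theo}

The number $\omega(c)$ has a dynamical meaning: it is the rotation number of the
Sturmian orbits along which the mean argument of $f_c'$ vanishes, see
Definition~\ref{defom}. Its level curves are analogous to the pleating rays of
Keen and Series \cite{KS}.

\begin{coro}\label{rays}
For every $\alpha\in(0,1/2]$, the set $\{c:\omega(c)=\alpha\}$ is a real
analytic curve which meets each circle $|c|=\mathrm{const}>R$ once. If $\alpha$
is rational, then $\rho_\alpha$ is real and positive on this curve. If $\alpha$
is irrational, then, for $c$ on this curve, $\Y_c$ has an extreme point which is
not equal to $\nu_P(c)$ for any periodic orbit $P$.
\end{coro}

The closest earlier result concerns $c=0$. There $-\nu_P(0)$ is the mean of
$\bar z^2$ over $P$, see \cite{BG}. So $-\Y_0$ is the set of barycenters of the
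invariant measures of the doubling map of the circle. Bousch \cite{Bo} proved
that this set is strictly convex, and that its boundary is parametrized by the
Sturmian measures. In Theorem~\ref{ext} only countably many of these measures
give extreme points.

The proof rests on Theorem~\ref{main} below, which computes the effect of
cutting two itineraries and exchanging their tails. To the leading order, the
effect is a multiple of $1/\rho_{p/q}$. Thus the \emph{argument} of the
multiplier of a Sturmian cycle decides whether the \emph{derivative} of this
multiplier is extremal. The exchange of tails is classical for ground states of
one-dimensional chains with convex interaction, see Hubbard \cite{Hu} and Aubry
and Le Daeron \cite{AL}. The idea that the signs of successive interactions
decide which periodic phases appear along the Farey tree is known from the work
of Fisher and Szpilka \cite{FS}. In our problem the signs oscillate, and the
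point is that one infinite branch of the tree always survives.

Our method is perturbative. We do not compute $R$, and we leave the question
open for $|c|\le R$. We also do not discuss the distribution of the points
$\nu_P(c)$ inside $\Y_c$, about which \cite{FG2} asks as well.

\subsection{Notations}

$\Sigma=\{0,1\}^{\mathbb Z}$, and $\sigma$ is the left shift. For $x\in\Sigma$
we put $\eps_k=(-1)^{x_k}$, and $\eps_k'$ refers in the same way to $x'$.

A \emph{measure} is a $\sigma$-invariant probability measure on $\Sigma$. Its
\emph{density} is $d(\mu)=\mu(x_0=1)$. The Sturmian measure $\mu_\alpha$ is the
distribution of (\ref{sturm}) when $\xi$ is uniform in $[0,1)$. It has density
$\alpha$.

Fractions are irreducible, and $\oplus$ denotes the mediant. \emph{Farey
intervals} are $[0/1,1/1]$ and the intervals obtained from it by repeatedly
cutting at the mediant. The \emph{ancestors} of a fraction $\gamma\in(0,1)$ are
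the mediants of the Farey intervals which contain $\gamma$ in their interior.
The first ancestor is $1/2$, and the last one is $\gamma$.

The Christoffel word $C_{p/q}$ is the word $x_0\dots x_{q-1}$ given by
(\ref{sturm}) with $\alpha=p/q$, $\xi=0$. Thus $C_0=0$, $C_1=1$, and
$C_{\alpha\oplus\beta}=C_\alpha C_\beta$ for every Farey interval
$[\alpha,\beta]$, see \cite{BLRS}. For $0<\gamma<1$ we write
$C_\gamma=0W_\gamma1$.

The constants in $O(\cdot)$ are absolute. $\Rm(s^k)$ stands for a function
$s^kF(s)$, where $F$ is holomorphic in a disk of absolute radius around $0$,
is bounded there by an absolute constant, and is \emph{real for real $s$}. The
disk may be decreased finitely many times. Since
$|\im s^n|\le n|s|^{n-1}|\im s|$, we have, for $k\ge1$,
\begin{equation}\label{imag}
\frac{d}{ds}\Rm(s^k)=\Rm(s^{k-1}),\qquad
\im\Rm(s^k)=O(|s|^{k-1}|\im s|).
\end{equation}
The second relation makes our estimates uniform near the negative $c$-axis.

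\section{Main formula}\label{s2}

Let $|s|\le1/20$. The maps $g_0(w)=\sqrt{1+2sw}$ and $g_1=-g_0$ send the disk
$|w|\le2$ into itself, and $|g_i'|=|s/g_i|\le2|s|$ there. For $x\in\Sigma$ put
$$w(x)=\lim_{n\to\infty}g_{x_0}\circ\dots\circ g_{x_n}(0),\qquad
h(x)=\frac12\log(1+2sw(x)).$$
These functions depend only on $x_0,x_1,\dots$. They are holomorphic in $s$,
real for real $s$, and
\begin{equation}\label{wh}
w(x)=\eps_0e^{h(\sigma x)},\qquad
h(x)=\eps_0s+(\eps_0\eps_1-1)s^2+\Rm(s^3).
\end{equation}
If $x_j=x_j'$ for $0\le j<k$, then $|w(x)-w(x')|\le4(2|s|)^k$, and so
\begin{equation}\label{hold}
|h(x)-h(x')|\le4(2|s|)^{k+1}.
\end{equation}
For a measure $\mu$ let $\chi_\mu(s)=\int h\,d\mu$. We write $\chi_\alpha$ if
$\mu=\mu_\alpha$.

Now let $c=-1/(4s^2)$. The points $z(x)=w(x)/(2s)$ satisfy
$f_c(z(x))=z(\sigma x)$ and $f_c'(z(x))=w(x)/s$. The sequences fixed by
$\sigma^n$ give $2^n$ distinct points. Hence all periodic orbits of $f_c$ arise
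in this way, and all are repelling. Suppose that an orbit $P$ has period $q$, that its
itinerary has $p$ ones per period, and that $\mu$ is the corresponding measure.
By (\ref{wh}), and because $dc/ds=-2c/s$,
\begin{equation}\label{mult}
\rho_P=(-1)^ps^{-q}e^{q\chi_\mu(s)},\qquad
\nu_P(c)=\frac{1-s\chi_\mu'(s)}{2c}.
\end{equation}
Periodic measures are dense among all measures \cite{Pa}. Therefore $\Y_c$ is
the image of the compact convex set
$$\Zs=\{\chi_\mu'(s):\mu\text{ is a measure}\}$$
under the affine map $\zeta\mapsto(1-s\zeta)/(2c)$. We shall work with $\Zs$.

For $x,x'\in\Sigma$, let $x*x'$ be the sequence which agrees with $x$ at the
negative places and with $x'$ at the other places. If $\psi$ is a H\"older
function of $x_0,x_1,\dots$, put
$$\Delta\psi(x,x')=\sum_{k\ge1}\Bigl(\psi(\sigma^{-k}x)+\psi(\sigma^{-k}x')
-\psi(\sigma^{-k}(x*x'))-\psi(\sigma^{-k}(x'*x))\Bigr).$$
The series converges geometrically, and
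\begin{equation}\label{anti}
\Delta\psi(x*x',x'*x)=-\Delta\psi(x,x').
\end{equation}
Given $\gamma=p/q\in(0,1)$, we call $(x,x')$ a \emph{$\gamma$-pair} if
$$x_{-1}x_0\dots x_{q-2}=0W_\gamma0,\qquad
x'_{-1}x'_0\dots x'_{q-2}=1W_\gamma1 .$$
Nothing is assumed about the other symbols.

\begin{theo}\label{main}
For every $\gamma=p/q\in(0,1)$ and every $\gamma$-pair,
\begin{equation}\label{mainf}
\Delta h(x,x')=-\frac4{\rho_\gamma}\exp\bigl(\kappa s+\Rm(s^2)\bigr),
\end{equation}
where $\kappa=\frac12(\eps_{-2}+\eps_{-2}'+\eps_{q-1}+\eps_{q-1}')\in[-2,2]$.
\end{theo}

\begin{com}
The error term is uniform in $q$. Its term of first order, $\kappa s$, will be needed
in Lemma~\ref{sign}~(ii).
\end{com}

By (\ref{wh}) and (\ref{mult}), the logarithmic derivative of (\ref{mainf}) is
$$\frac qs-q\chi_\gamma'(s)+\kappa+\Rm(s)
=\frac qs\Bigl(1-(1-2\gamma)s+\frac{\kappa s}q+\Rm(s^2)\Bigr).$$
Since $\Delta$ commutes with $\partial_s$, this gives:

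\begin{coro}\label{der}
For every $\gamma$-pair,
$$\Delta(\partial_sh)(x,x')=-\frac{4q}{s\rho_\gamma}
\exp\Bigl(\bigl(\kappa+\tfrac\kappa q-1+2\gamma\bigr)s+\Rm(s^2)\Bigr).$$
\end{coro}

\section{Proof of Theorem~\ref{main}}

Put $n=q-2$, $w_j=w(\sigma^jx)$, $h_j=h(\sigma^jx)$, $v=e^{h_0}$. Let $w_j'$,
$h_j'$, $v'$ be the same quantities for $x'$.

\subsection{The past}
For $|u|\le2$ define $u_0=u$ and $u_k=g_{x_{-k-1}}(u_{k-1})$, and let
$$K_x(u)=\sum_{k\ge0}\frac{d}{du}\,\frac12\log(1+2su_k)
=\frac s{1+2su}+\frac s{1+2su_1}\cdot\frac s{u_1}+\dots$$
The $k$-th term is at most $(2|s|)^{k+1}$ in modulus. Hence
$$K_x(u)=s-2s^2u+\eps_{-2}s^2+O(|s|^3).$$
For the sequences $x$, $x*x'$, $x'$, $x'*x$, the function $w\circ\sigma^{-1}$
takes the values $v$, $v'$, $-v'$, $-v$ respectively. Therefore
\begin{equation}\label{past}
\begin{split}
\Delta h(x,x')&=\int_{v'}^{v}\bigl(K_x(u)+K_{x'}(-u)\bigr)\,du\\
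&=2s(v-v')\Bigl(1+\frac{\eps_{-2}+\eps_{-2}'}2\,s+\Rm(s^2)\Bigr).
\end{split}
\end{equation}
Here we integrate along the straight segment, so that the remainder is
holomorphic in $s$ and real for real $s$.

\subsection{The future}
Let $m_j=(e^{h_j}+e^{h_j'})/2$. From $e^{2h_j}-e^{2h_j'}=2s(w_j-w_j')$ we get
$$v-v'=\frac s{m_0}(w_0-w_0'),\qquad
w_{j-1}-w_{j-1}'=\frac{\eps_{j-1}s}{m_j}(w_j-w_j'),\quad1\le j\le n.$$
As $x_n=0$ and $x_n'=1$,
$$w_n-w_n'=e^{h_{n+1}}+e^{h_{n+1}'}=2+(\eps_{q-1}+\eps_{q-1}')s+\Rm(s^2).$$
The word $W_\gamma$ contains $p-1$ ones. Together with (\ref{past}) this gives
\begin{equation}\label{prod}
\Delta h(x,x')=\frac{4(-1)^{p-1}s^q}{m_0\cdots m_n}
\exp\bigl(\kappa s+\Rm(s^2)\bigr).
\end{equation}

\subsection{Closing the orbit}
Let $\tilde x$ be the $q$-periodic sequence with
$\tilde x_0\dots\tilde x_{q-1}=W_\gamma10$, and let
$\tilde h_j=h(\sigma^j\tilde x)$. The word $W_\gamma10$ is a cyclic permutation
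of $C_\gamma$, so $\tilde h_0+\dots+\tilde h_{n+1}=q\chi_\gamma$. For $j<n$, the
sequences $\sigma^jx$, $\sigma^jx'$, $\sigma^j\tilde x$ agree at the places
$0,\dots,n-j-1$. By (\ref{hold}),
$$\log m_j-\tilde h_j=O\bigl((2|s|)^{n-j+1}\bigr),$$
and the sum of these differences over $0\le j<n$ is $\Rm(s^2)$. By (\ref{wh}),
both $\log m_n$ and $\tilde h_n+\tilde h_{n+1}$ are $\Rm(s^2)$. Thus
$$m_0\cdots m_n=\exp(q\chi_\gamma+\Rm(s^2)).$$
Now (\ref{mainf}) follows from (\ref{prod}) and (\ref{mult}). \qed

\section{The argument of the multiplier}\label{s4}

\subsection{Expansions}

\begin{lem}\label{exp}
Let $\mu$ be a measure, $d=d(\mu)$, $b=\mu(x_0=0,\,x_1=1)$, and
$m=\mu(x_0=x_1)=1-2b$. Then $b\le\min(d,1-d)$, $|1-2d|\le m$, and
\begin{align}
\chi_\mu-\chi_0&=-2ds-4bs^2+d\,\Rm(s^3),\label{e0}\\
\chi_\mu-\chi_1&=2(1-d)s-4bs^2+(1-d)\,\Rm(s^3),\label{e1}\\
\chi_\mu-\chi_{1/2}&=(1-2d)s+2ms^2+m\,\Rm(s^3).\label{e2}
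\end{align}
The measure $\mu_\alpha$ depends continuously on $\alpha$, and
\begin{equation}\label{e3}
\chi_\beta-\chi_\alpha=(\beta-\alpha)\bigl(-2s+\Rm(s^2)\bigr).
\end{equation}
In particular, for small $|s|$, the function $\re\chi_\alpha'(s)$ is strictly
decreasing in $\alpha$.
\end{lem}

\begin{proof}
By invariance, the words $01$ and $10$ have the same probability $b$. This
gives the two inequalities. By (\ref{wh}), $\chi_\mu=(1-2d)s-4bs^2+\Rm(s^3)$,
which gives the displayed Taylor coefficients. So it is enough to show that,
for $|s|\le1/20$, the left sides of (\ref{e0})--(\ref{e3}) are $O(d)$,
$O(1-d)$, $O(m)$ and $O(|\beta-\alpha|)$ respectively. By (\ref{hold}),
$$|h(x)-h(x')|\le\sum_{k\ge0}10^{-k}|x_k-x_k'| .$$
Taking for $x'$ a constant sequence, we get the first two bounds. For the
third, let $x'$ be the alternating sequence with $x_0'=x_0$. Then
$\mu(x_k\ne x_k')\le km$, and $\int h(x')\,d\mu(x)=\chi_{1/2}+O(|1-2d|)$. For the
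last one, let $x$ and $x'$ be given by (\ref{sturm}), with the rotation numbers
$\alpha$, $\beta$ and the same $\xi$. Then $x_k\ne x_k'$ with probability at
most $(2|k|+1)|\beta-\alpha|$. This proves the bound, and also the continuity
of $\mu_\alpha$.
\end{proof}

\subsection{The rotation number}
From now on $0\le\arg c<\pi$, and $s$ is the root of $4cs^2=-1$ given by
$$s=re^{i\phi},\qquad r=\frac1{2|c|^{1/2}},\qquad
\phi=\frac{\pi-\arg c}2\in\Bigl(0,\frac\pi2\Bigr].$$
This agrees with the labels in Section~\ref{s1}. We put $y=\im s$, so that
$0<y\le r\phi$, and we assume that $r$ is smaller than a suitable absolute
constant. Let
$$a(\alpha)=\phi-\pi\alpha-\im\chi_\alpha(s),\qquad 0\le\alpha\le1 .$$
By (\ref{mult}), $q\,a(p/q)$ is a value of the argument of $1/\rho_{p/q}$. By
(\ref{imag}), (\ref{wh}) and (\ref{e3}),
\begin{equation}\label{slope}
a(0)=\phi-y+O(ry),\qquad
a(\alpha)-a(\beta)=(\beta-\alpha)\bigl(\pi-2y+O(ry)\bigr).
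\end{equation}
So $a$ is continuous and strictly decreasing, and $a(0)>0$. The multiplier of
the cycle of period two is $4(c+1)$, and $2a(1/2)=-\arg c+O(r)$. Hence
\begin{equation}\label{half}
2a(1/2)=-\arg(c+1)\le0 .
\end{equation}

\begin{defi}\label{defom}
The number $\omega=\omega(c)\in(0,1/2]$ is the unique zero of $a$. For a
fraction $p/q$ we put $\ell(p/q)=q\omega-p$.
\end{defi}

By (\ref{slope}), $\omega=(\phi/\pi)(1+O(r))$, as stated in Theorem~\ref{ext}.
In particular, $y\le4r\omega$. Note that
$\ell(\alpha\oplus\beta)=\ell(\alpha)+\ell(\beta)$ for every Farey interval
$[\alpha,\beta]$, and that
$$\ell(0/1)=\omega,\qquad\ell(1/2)=2\omega-1,\qquad\ell(1/1)=\omega-1 .$$
In these terms, (\ref{nec}) and (\ref{suf}) say respectively that
$$\omega-1-\eta\le\ell(p/q)\le\omega+\eta,\qquad
\omega-1+\eta\le\ell(p/q)\le\omega .$$

\subsection{Signs}
For a real $\tau$ let $\psi_\tau=\im(e^{-i\tau}\partial_sh)$. This is a
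H\"older function of $x$, by (\ref{hold}) and the Cauchy estimates.

\begin{defi}
A fraction $\gamma\in(0,1)$ is of \emph{type $+$} for $\tau$ if
$\Delta\psi_\tau(x,x')>0$ for all $\gamma$-pairs. It is of \emph{type $-$} if
$\Delta\psi_\tau(x,x')<0$ for all $\gamma$-pairs.
\end{defi}

\begin{lem}\label{sign}
Let $\eta=2Cr\omega$, where $C$ is a large absolute constant, and let $r$ be so
small that $\eta\le\omega/10$. Let $\tau=ty$ with $|t|\le5$, let
$\gamma=p/q\in(0,1)$, and write $\ell=\ell(\gamma)$.

(i) If $\omega-1+\eta\le\ell\le\omega-\eta$, then $\gamma$ is of type $+$. In
particular, $1/2$ is of type $+$.

(ii) If $\omega-1+\eta\le\ell\le\omega$, $\gamma<1/2$ and $t\ge3$, then
$\gamma$ is of type $+$.

(iii) If $\ell$ lies in $[\omega-2+\eta,\,\omega-1-\eta]$ or in
$[\omega+\eta,\,\omega+1-\eta]$, then $\gamma$ is of type $-$.
\end{lem}

\begin{proof}
In all cases $|\ell|\le2$. Since $a(\omega)=0$, (\ref{slope}) gives
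$$q\,a(\gamma)=(\pi-2y)\ell+O(ry),\qquad \phi-y=(\pi-2y)\omega+O(ry).$$
By Corollary~\ref{der} and (\ref{imag}), the non-zero number
$e^{-i\tau}\Delta(\partial_sh)(x,x')$ has an argument equal to
\begin{equation}\label{theta}
\begin{split}
\Theta&=\pi-\phi+q\,a(\gamma)
+y\Bigl(\kappa+\frac\kappa q-1+2\gamma-t+O(r)\Bigr)\\
&=\pi+(\pi-2y)(\ell-\omega)
+y\Bigl(\kappa+\frac\kappa q-2+2\gamma-t+O(r)\Bigr).
\end{split}
\end{equation}
The sign of $\Delta\psi_\tau(x,x')$ is the sign of $\sin\Theta$. We have
$\Theta=\pi(1+\ell-\omega)+O(y)$ and $\eta\ge Cy/2$. For large $C$ this proves
(i) and (iii), and also the inequality $\Theta>0$ in case (ii). In that case
$q\ge3$, so the last bracket in (\ref{theta}) is at most
$$\frac83-2+1-3+O(r)<0 .$$
As $\ell\le\omega$, we get $\Theta<\pi$.
\end{proof}

\section{Minimizing measures}\label{s5}

\subsection{Forbidden words}
Let
$$E_\tau(\mu)=\int\psi_\tau\,d\mu
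=\cos\tau\,\im\chi_\mu'(s)-\sin\tau\,\re\chi_\mu'(s).$$
A measure is \emph{$\tau$-minimizing} if it minimizes $E_\tau$. The point
$\chi_\mu'(s)$ lies on a supporting line of $\Zs$ if and only if $\mu$ is
$\tau$-minimizing for some $\tau$. Denote by $\Sigma_\tau$ the union of the
supports of all $\tau$-minimizing measures. We say that a word \emph{occurs} in
$\Sigma_\tau$ if it is contained in some sequence of $\Sigma_\tau$.

\begin{lem}\label{forb}
If $\gamma$ is of type $+$ for $\tau$, then $0W_\gamma0$ and $1W_\gamma1$ do not
both occur in $\Sigma_\tau$. If $\gamma$ is of type $-$, then $0W_\gamma1$ and
$1W_\gamma0$ do not both occur in $\Sigma_\tau$.
\end{lem}

\begin{proof}
The set $\Sigma_\tau$ is invariant under the shift. In view of (\ref{anti}), it
is enough to show that $\Delta\psi_\tau(x,x')\le0$ for all
$x,x'\in\Sigma_\tau$.

We use the standard construction of a sub-action, cf.\ \cite{Bo}, \cite{Je}.
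Put $\psi=\psi_\tau-\min E_\tau$. Let $u(x)$ be the infimum of the sums
$\sum_{k=1}^n\psi(\sigma^{-k}\hat x)$, over all $n\ge0$ and all sequences
$\hat x$ which agree with $x$ at the non-negative places. Each such sum differs
by a bounded amount from the sum of $\psi$ over a periodic orbit, and the
latter is non-negative. So $u$ is finite. It is a H\"older function of
$x_0,x_1,\dots$, and $u\circ\sigma\le u+\psi$. Thus
$\tilde\psi=\psi+u-u\circ\sigma$ is non-negative. Its integral against a
$\tau$-minimizing measure is zero, so it vanishes on $\Sigma_\tau$.

The series for $\Delta(u-u\circ\sigma)$ telescopes. Its sum is zero, because
$u$ is continuous and does not depend on the negative places. Hence, for
$x,x'\in\Sigma_\tau$,
$$\Delta\psi_\tau(x,x')=\Delta\tilde\psi(x,x')
=-\sum_{k\ge1}\Bigl(\tilde\psi(\sigma^{-k}(x*x'))
+\tilde\psi(\sigma^{-k}(x'*x))\Bigr)\le0 .\qedhere$$
\end{proof}

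\subsection{Periods one and two}

\begin{lem}\label{low}
(a) If $5y\le\tau\le\pi-5y$, then $\mu_0$ is the only $\tau$-minimizing
measure, and $\mu_1$ is the only $(-\tau)$-minimizing measure.

(b) For $\tau=3y$, the only $\tau$-minimizing measure is $\mu_{1/2}$.

(c) If $|\tau-\pi|\le5y$, then every ergodic $\tau$-minimizing measure is
$\mu_0$ or $\mu_1$.
\end{lem}

\begin{proof}
(a) By (\ref{e0}) and (\ref{imag}),
$$\re(\chi_\mu'-\chi_0')=-d\,(2+O(r)),\qquad
|\im(\chi_\mu'-\chi_0')|\le dy\,(8+O(r)).$$
As $\sin\tau\ge\sin5y$, we get
$E_\tau(\mu)-E_\tau(\mu_0)\ge dy\,(2-O(r))$. This is positive unless
$\mu=\mu_0$. The statement about $\mu_1$ follows in the same way from
(\ref{e1}).

(b) By (\ref{e2}) and (\ref{imag}),
$$E_{3y}(\mu)-E_{3y}(\mu_{1/2})=y\bigl(4m-3(1-2d)+O(rm)\bigr)
\ge my\,(1-O(r)),$$
and $m=0$ only for $\mu=\mu_{1/2}$.

(c) Since $\psi_\tau=-\psi_{\tau-\pi}$, Lemma~\ref{sign}~(i) shows that $1/2$ is
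of type $-$ for $\tau$. The word $W_{1/2}$ is empty, so $01$ and $10$ do not
both occur in $\Sigma_\tau$. These two words have equal probabilities.
Therefore a $\tau$-minimizing measure is carried by the constant sequences.
\end{proof}

\subsection{Blocks}\label{blocks}
Let $[\alpha,\beta]$ be a Farey interval with the mediant $\gamma$. Write
$$A=C_\alpha=0A',\qquad B=C_\beta=B'1 .$$
Denote by $X(\alpha,\beta)$ the set of sequences which can be cut into blocks
equal to $A$ or $B$. We have $X(0,1)=\Sigma$. If a decomposition of $x$ into
blocks contains no $BB$, then $x\in X(\alpha,\gamma)$. If it contains no $AA$,
then $x\in X(\gamma,\beta)$.

Recall that $x$ is \emph{generic} for $\mu$ if every word has, in both time
directions, a frequency in $x$ equal to its $\mu$-probability. The support of
an ergodic measure contains generic points. If such a point lies in
$X(\alpha,\beta)$, then $\alpha\le d(\mu)\le\beta$. If $d(\mu)=\alpha$, then the
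blocks $B$ have frequency zero, and $\mu=\mu_\alpha$. Similarly, if
$d(\mu)=\beta$, then $\mu=\mu_\beta$. In the remaining case, both blocks appear
infinitely often in both directions.

The following is a form of well known properties of Christoffel words.

\begin{lem}\label{words}
Suppose that a decomposition of $x\in X(\alpha,\beta)$ contains $YUZ$, where
$Y$ and $Z$ are blocks, and $U$ is empty, $A$ or $B$. Let $W$ be $W_\gamma$,
$W_{\alpha\oplus\gamma}$ or $W_{\gamma\oplus\beta}$ accordingly. Then $x$
contains the word $iWj$. Here $i=0$ if $Y=A$ and $i=1$ if $Y=B$, and $j$ is
determined by $Z$ in the same way.
\end{lem}

\begin{proof}
We have $0W1=AUB$, that is, $W=A'UB'$. So it is enough to prove two statements.

(P) A right-infinite product of blocks which begins with $A$ begins with $B'0$.

(S) A left-infinite product of blocks which ends with $B$ ends with $1A'$.

They hold for $(A,B)=(0,1)$. Assume them for $(A,B)$.

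Consider the pair $(A,AB)$. A product of its blocks which begins with the block
$A$ begins with $AA$, and hence with $AB'0$. This is (P) for the new pair. A
product which ends with $AB$ ends with $1A'$, which is (S).

Consider the pair $(AB,B)$. A product of its blocks which begins with $AB$
begins with $B'0$, which is (P). A product which ends with the block $B$ ends
with $BB$, and hence with $1A'B$. This is (S).
\end{proof}

\section{Extreme points}\label{s6}

\subsection{Only Sturmian measures are minimizing}
Let $\mathcal S$ be the set of fractions $\gamma\in[0,1]$ with
$\omega-1-\eta\le\ell(\gamma)\le\omega+\eta$. It contains $0$, $1/2$ and $1$.
If $p/q\in\mathcal S$, then $|\omega-p/q|\le2/q$.

\begin{prop}\label{only}
For every $\tau$, an ergodic $\tau$-minimizing measure is either $\mu_\omega$
or $\mu_\gamma$ with $\gamma\in\mathcal S$.
\end{prop}

\begin{proof}
By Lemma~\ref{low}, we may assume that $|\tau|\le5y$. Let $\mu$ be ergodic and
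$\tau$-minimizing, and suppose that $\mu\ne\mu_\gamma$ for all
$\gamma\in\mathcal S$. Fix a generic point $x$ in the support of $\mu$.

1. Assume that $x\in X(\alpha,\beta)$, where $[\alpha,\beta]$ is a Farey
interval with $\alpha,\beta\in\mathcal S$. This is true for $[0,1]$. We shall
show that the same holds for one of the two intervals into which
$\gamma=\alpha\oplus\beta$ cuts $[\alpha,\beta]$.

Fix a decomposition of $x$ into blocks. Since $\mu\ne\mu_\alpha,\mu_\beta$, we
have $\alpha<d(\mu)<\beta$, and both blocks appear infinitely often in both
directions. In particular, the decomposition contains $AB$ and $BA$. By
Lemmas~\ref{words} and~\ref{forb}, $\gamma$ is not of type $-$. The sum of two
values of $\ell$ on $\mathcal S$ lies in the interval
\begin{equation}\label{double}
[2\omega-2-2\eta,\ 2\omega+2\eta]\subset[\omega-2+\eta,\ \omega+1-\eta].
\end{equation}
So Lemma~\ref{sign}~(iii) shows that $\gamma\in\mathcal S$. It remains to see
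that the decomposition omits $AA$ or $BB$.

2. If $\gamma$ is of type $+$, this follows from Lemmas~\ref{words}
and~\ref{forb}. Otherwise, by Lemma~\ref{sign}~(i), there are two cases.

If $\ell(\gamma)>\omega-\eta$, then one of $\alpha,\beta$, call it $\delta$,
has $\ell(\delta)\ge(\omega-\eta)/2\ge2\eta$. Hence
$\ell(\gamma\oplus\delta)\ge\omega+\eta$.

If $\ell(\gamma)<\omega-1+\eta$, then one of them, again called $\delta$, has
$\ell(\delta)\le(\omega-1+\eta)/2\le-2\eta$. Hence
$\ell(\gamma\oplus\delta)\le\omega-1-\eta$.

In both cases $\gamma\oplus\delta$ is of type $-$, by (\ref{double}) and
Lemma~\ref{sign}~(iii). Suppose that $\delta=\beta$. If the decomposition
contained $BB$, it would contain both $ABB$ and $BBA$. By Lemma~\ref{words},
$x$ would then contain both $0W_{\gamma\oplus\beta}1$ and
$1W_{\gamma\oplus\beta}0$, contrary to Lemma~\ref{forb}. If $\delta=\alpha$, the
words $AAB$ and $BAA$ exclude $AA$ in the same way.

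3. We obtain an infinite nested sequence of Farey intervals
$[\alpha_n,\beta_n]$, with endpoints in $\mathcal S$, such that
$x\in X(\alpha_n,\beta_n)$ and $\alpha_n<d(\mu)<\beta_n$. The intervals shrink
to $d(\mu)$, so neither endpoint is eventually constant. Thus the smaller of
the two denominators, call it $Q_n$, tends to infinity. Consequently
$\alpha_n,\beta_n\to\omega$. The frequency in $x$ of a word of length $k$
differs by $O(k/Q_n)$ from a convex combination of its probabilities for
$\mu_{\alpha_n}$ and $\mu_{\beta_n}$. These measures tend to $\mu_\omega$ by
Lemma~\ref{exp}. Hence $\mu=\mu_\omega$.
\end{proof}

\subsection{Sturmian cycles which are extreme}

\begin{lem}\label{anc}
Let $\gamma\in(0,1)$ satisfy $\omega-1+\eta\le\ell(\gamma)\le\omega$. Then all
ancestors of $\gamma$ satisfy these inequalities. Moreover, there is a sequence
of distinct fractions which satisfy them and tend to $\omega$.
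\end{lem}

\begin{proof}
The function $\ell$ is non-negative on $[0,\omega]$ and non-positive on
$[\omega,1]$. Consider a Farey interval inside $[0,1/2]$ which contains
$\omega$. The value of $\ell$ at its mediant lies between the values at its
endpoints. By induction, all these values lie in
$[2\omega-1,\omega]\subset[\omega-1+\eta,\omega]$. The mediants of a nested
sequence of such intervals give the required sequence.

The ancestor $1/2$ satisfies the inequalities. Any other ancestor $\delta$ of
$\gamma$ is the mediant of a Farey interval inside $[0,1/2]$ or $[1/2,1]$. If
this interval is not of the kind just considered, then $\ell$ does not change
sign on it. By additivity, $|\ell|$ does not decrease along the ancestors from
$\delta$ to $\gamma$. So $\ell(\delta)$ lies between $0$ and $\ell(\gamma)$.
\end{proof}

\begin{prop}\label{vert}
If $\gamma\in(0,1)$ and $\omega-1+\eta\le\ell(\gamma)\le\omega$, then
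$\chi_\gamma'(s)$ is an extreme point of $\Zs$.
\end{prop}

\begin{proof}
For $\gamma=1/2$ this follows from Lemma~\ref{low}~(b). Otherwise put
$T=[3y,5y]$ if $\gamma<1/2$, and $T=[-5y,3y]$ if $\gamma>1/2$.

1. Every ancestor of $\gamma$ is of type $+$ for every $\tau\in T$. For the
ancestor $1/2$ this is Lemma~\ref{sign}~(i). If $\gamma<1/2$, the other
ancestors are smaller than $1/2$, and we use Lemma~\ref{anc} and
Lemma~\ref{sign}~(ii). If $\gamma>1/2$, they are larger than
$1/2\ge\omega$. So $\ell\le0$ for them, and we use Lemma~\ref{anc} and
Lemma~\ref{sign}~(i).

2. Let $K_\tau$ be the set of $\alpha\in[0,1]$ such that $\mu_\alpha$ is
$\tau$-minimizing. It is not empty, by Proposition~\ref{only}, and the set
$\{(\tau,\alpha):\alpha\in K_\tau\}$ is closed. By Lemma~\ref{low},
$$K_{5y}=\{0\},\qquad K_{3y}=\{1/2\},\qquad K_{-5y}=\{1\}.$$
So the set of $\tau\in T$ for which $K_\tau$ meets $[0,\gamma]$ and the set of
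$\tau\in T$ for which it meets $[\gamma,1]$ are closed, are not empty, and
cover $T$. Fix $\tau$ in their intersection.

3. Suppose that $\Sigma_\tau\subset X(\alpha,\beta)$ for a Farey interval with
$\alpha<\gamma<\beta$. This is true for $[0,1]$. The mediant $\delta$ is an
ancestor of $\gamma$. By Step 1 and Lemma~\ref{forb}, one of the words
$0W_\delta0$, $1W_\delta1$ does not occur anywhere in $\Sigma_\tau$. By
Lemma~\ref{words}, the whole set $\Sigma_\tau$ lies in $X(\delta,\beta)$ or in
$X(\alpha,\delta)$. After finitely many steps we find a Farey interval
$[\alpha,\beta]$ with $\Sigma_\tau\subset X(\alpha,\beta)$ and
$\gamma\notin(\alpha,\beta)$. Then $K_\tau\subset[\alpha,\beta]$. By the choice
of $\tau$, it follows that $\gamma\in K_\tau$, and that $\gamma$ is the
smallest or the largest element of $K_\tau$.

4. By Proposition~\ref{only} and the ergodic decomposition, the intersection of
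$\Zs$ with the supporting line which corresponds to $\tau$ is the convex hull
of the points $\chi_\alpha'(s)$, $\alpha\in K_\tau$. Their real parts are
strictly monotone in $\alpha$, by Lemma~\ref{exp}. Hence $\chi_\gamma'(s)$ is an
endpoint of this intersection, and so it is an extreme point of $\Zs$.
\end{proof}

\subsection{Proof of Theorems~\ref{poly} and~\ref{ext}}
The affine map of Section~\ref{s2} sends $\Zs$ to $\Y_c$ and $\chi_\alpha'(s)$
to $\nu_\alpha(c)$. The number $\eta$ of Lemma~\ref{sign} equals
$C\omega|c|^{-1/2}$.

Let $\zeta$ be an extreme point of $\Zs$. The measures with
$\chi_\mu'(s)=\zeta$ form a non-empty compact face of the set of all measures.
So one of them is ergodic. It is $\tau$-minimizing for some $\tau$, and
Proposition~\ref{only} gives part (a) of Theorem~\ref{ext}.

The points $\nu_0(c)$ and $\nu_1(c)$ are extreme by Lemma~\ref{low}~(a). The
points $\nu_{p/q}(c)$ with $0<p/q<1$ which satisfy (\ref{suf}) are extreme by
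Proposition~\ref{vert}. The map $\alpha\mapsto\nu_\alpha(c)$ is continuous and
injective. So, by Lemma~\ref{anc}, infinitely many of these points accumulate
at $\nu_\omega(c)$. The set of extreme points of a compact convex set in the
plane is closed, and therefore $\nu_\omega(c)$ is extreme too. There is no
other accumulation point, because $|\omega-p/q|\le2/q$ for
$p/q\in\mathcal S$. This proves (b) and (c).

If $|c|>R$ and $c$ is not real and negative, then Theorem~\ref{ext}~(c), applied
to $c$ or to $\bar c$, shows that $\Y_c$ is not a polygon. If $c<-R$, then $s$
is real. By (\ref{mult}), $\Y_c$ is then a compact convex subset of the real
line, that is, a segment. This proves Theorem~\ref{poly}. \qed

\subsection{Proof of Corollary~\ref{rays}}
Fix $\alpha\in(0,1/2]$. The function
$a(\alpha)=\phi-\pi\alpha-\im\chi_\alpha(re^{i\phi})$ is real analytic in
$(r,\phi)$, and its derivative in $\phi$ is $1+O(r)$. It equals $-\pi\alpha$ at
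$\phi=0$. At $\phi=\pi/2$ it is at least $a(1/2)$, which is zero by
(\ref{half}). So, for each small $r$, it has exactly one zero
$\phi\in(0,\pi/2]$, and this zero depends analytically on $r$.

If $\alpha=p/q$, then on the resulting curve the argument $q\,a(p/q)$ of
$1/\rho_{p/q}$ vanishes. Let $\alpha=\omega(c)$ be irrational, and suppose that
$\nu_P(c)=\nu_\omega(c)$ for a periodic orbit $P$. The measure which
corresponds to $P$ is then ergodic and $\tau$-minimizing for some $\tau$. By
Proposition~\ref{only}, it equals $\mu_\gamma$ for a rational $\gamma$. This
contradicts the injectivity of $\alpha\mapsto\nu_\alpha(c)$. \qed

\end{document}
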